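\documentclass[11pt]{article}

\usepackage[a4paper,left=3.2cm,top=3.2cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{label=(\alph*),topsep=0.2em}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\edot}{\,\cdot\,}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Ao}{\mathbf A}
\newcommand{\Eo}{\mathbf E}
\newcommand{\Ko}{\mathbf K}
\newcommand{\Po}{\mathbf P}
\newcommand{\Qo}{\mathbf Q}
\newcommand{\Wo}{\mathbf W}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
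\DeclareMathOperator{\Io}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title{A Short Proof of Stability and Time-Reversal Convergence
for Full Field Photoacoustic Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In full field photoacoustic tomography, the initial value of a wave is to be
found from a single snapshot taken outside the object. Nguyen, Haltmeier, Kowar
and Do showed that, for a non-trapping sound speed, this problem is stable and
is solved by iterative time-reversal. We give a short proof of both results for
the same observation times. It is based on the addition formula for the cosine
and on the qualitative propagation of singularities. It needs no parametrix, no
support theorem and no unique continuation theorem for the wave equation. The
conclusion is slightly stronger than before, since the error operator has norm
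less than one also for the relaxation parameter $\la=2$. Separately, we
determine the time needed for uniqueness without the non-trapping condition,
and show that half the diameter of the domain does not always suffice.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Om\subseteq\R^n$ be a bounded Lipschitz domain, and let
$c\in C^\infty(\R^n)$ be a positive sound speed that equals $1$ outside $\Om$.
The pressure wave generated by an initial pressure $f$ solves
\begin{equation}\label{eq:wave}
\left\{\begin{aligned}
 &\partial_t^2p(x,t)-c^2(x)\,\Delta p(x,t)=0 &&\text{for }(x,t)\in\R^n\times\R\\
 &p(x,0)=f(x) &&\text{for }x\in\R^n\\
 &\partial_tp(x,0)=0 &&\text{for }x\in\R^n\,.
\end{aligned}\right.
\end{equation}
All functions are real valued, and $D\coloneqq\R^n\setminus\bar\Om$ denotes the
exterior of $\Om$. For $u,v\in H^1(\R^n)$ we write
\[
 \inner uv\coloneqq\int_{\R^n}\nabla u\cdot\nabla v\,\mathrm dx\,,\qquad
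 \norm u_\Om\coloneqq\norm{\nabla u}_{L^2(\Om)}\,,\qquad
 \norm u_D\coloneqq\norm{\nabla u}_{L^2(D)}\,,
\]
and $\norm u^2\coloneqq\inner uu=\norm u_\Om^2+\norm u_D^2$. We identify
$H_0^1(\Om)$ with the set of functions in $H^1(\R^n)$ that vanish on $D$. It is
a Hilbert space with inner product $\inner\edot\edot$.

\subsection*{Full field photoacoustic tomography}

Put $\Wo_tf\coloneqq p(\edot,t)$. Full field photoacoustic tomography (PAT)
\cite{nuster2010,zangerl2019} leads to the inversion of the exterior single
time wave transform
\[
 \Wo_{T,\Om}\colon H_0^1(\Om)\to H^1(D)\colon f\mapsto(\Wo_Tf)|_D\,.
\]
Suppose that geodesics pass through $\Om$ within time $T_0$ and that $T>T_0/2$.
The main theorem of Nguyen, Haltmeier, Kowar and Do
\cite[Theorem~3.1]{nguyen2022} concerns the error operator
$\Io-\la\Wo_{T,\Om}^\sharp\Wo_{T,\Om}$ of a modified time-reversal
$\Wo_{T,\Om}^\sharp$. It states that this operator has norm less than one for
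$0<\la<2$, and that it strictly shortens every nonzero vector for $\la=2$. It
rests on the injectivity of $\Wo_{T,\Om}$ and on a stability estimate
\cite[Theorem~2.7]{nguyen2022}. (Statement numbers refer to the arXiv version.)

We prove injectivity and stability in Theorem~\ref{thm:stability}, and the
contraction property in Theorem~\ref{thm:main}. The key is that the snapshot
$g=\Wo_Tf$ satisfies
\begin{equation}\label{eq:key}
 g=2\,\Wo_{2T}\,g-\Wo_{3T}f\,,\qquad\qquad f=2\,\Wo_T\,g-\Wo_{2T}f\,.
\end{equation}
At the times $2T$ and $3T$, all singularities that started in $\bar\Om$ have
left it. Up to smooth terms, the first identity therefore recovers the
unmeasured part of $g$ from the measured part, and the second recovers $f$
from $g$.

Section~\ref{sec:assumptions} is not needed for these proofs. It examines two
hypotheses in \cite{nguyen2022} that require care. First, we use the
non-trapping condition in the form in which it is applied there. For convex
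$\Om$ this agrees with its literal wording, while for non-convex $\Om$ the
literal wording is too weak for the theorem to hold. Second,
\cite[Theorem~2.4]{nguyen2022} asserts injectivity for all $T>\diam(\Om)/2$,
without non-trapping. We give a counterexample and prove a corrected statement.

\subsection*{Related work}

The proof in \cite{nguyen2022} has four parts. A support theorem for the
exterior of a convex domain shows that vanishing data force $\partial_tp(\edot,T)$
to vanish outside $\Om$. A result of Stefanov and Uhlmann \cite{stefanov2009},
based on Tataru's unique continuation theorem \cite{tataru1995}, then gives
injectivity. Stability is derived from a Fourier integral parametrix and its
principal symbol. Finally, separate energy computations treat $\la=1$ and
$\la=2$. The later work \cite{do2024} includes damping and proves stability for
$T>T_0$. It obtains compactness from the propagation of singularities, as we
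do, but it takes over the uniqueness argument and uses a parametrix to control
$\partial_tp(\edot,T)$. Our proof replaces the first three parts by
\eqref{eq:key} and two short lemmas, and the fourth by a quadratic form.

Several of our ingredients are known. For data on the whole space, uniqueness,
stability and the relation between time-reversal and the adjoint are in
\cite{zangerl2019}. The identity $2\Wo_T^2=\Io+\Wo_{2T}$ is used in
\cite{haltmeier2026} for constant speed and complete data, and recursions
between snapshots of Euclidean waves are studied in \cite{christensen2023}.
Removing a finite dimensional kernel by finding an eigenfunction in it is the
compactness--uniqueness method of Bardos, Lebeau and Rauch \cite{bardos1992}.
Lemma~\ref{lem:eigen} is the classical Carleman argument with a linear weight.
Time-reversal with harmonic extension is due to \cite{stefanov2009}; see also
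\cite{stefanov2015} for its description by orthogonal projections. To our
knowledge, the use of the first identity in \eqref{eq:key} to restore the
missing interior data is new.

\section{Uniqueness and stability}\label{sec:theory}

Geodesics and the distance $d$ refer to the metric $c^{-2}(x)\,dx^2$. In
Sections~\ref{sec:theory} and \ref{sec:algorithm} we assume the following.

\begin{condition}[Non-trapping condition]\label{cond}
There is $T_0>0$ such that every geodesic segment with both end points in
$\bar\Om$ has length at most $T_0$.
\end{condition}

\subsection{Wave propagation and harmonic extension}

The operator $\Ao\coloneqq-c^2\Delta$ with domain $H^2(\R^n)$ is self-adjoint
and non-negative in $L^2(\R^n,c^{-2}\mathrm dx)$. We have
$\Wo_t=\cos(t\sqrt\Ao)$, and $\inner uv$ is the inner product of $\sqrt\Ao u$
and $\sqrt\Ao v$ in that space. By the spectral theorem, $\Wo_t$ commutes with
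$\Ao$, is bounded on $H^k(\R^n)$ for all integers $k\geq0$, and satisfies
\begin{equation}\label{eq:cos}
 \inner{\Wo_tu}{v}=\inner{u}{\Wo_tv}\,,\qquad
 \norm{\Wo_tu}\le\norm u\,,\qquad
 2\,\Wo_s\Wo_t=\Wo_{s+t}+\Wo_{s-t}\,.
\end{equation}
The last formula with $t=T$ and $s=2T$ or $s=T$ gives \eqref{eq:key}.

We use two textbook facts about the wave $p(\edot,t)=\Wo_tu$ with
$u\in L^2(\R^n)$.
\begin{itemize}
\item[(F)] \emph{Finite speed of propagation.} If $u$ equals a constant on
$\{y\mid d(x,y)<r\}$, then $p$ equals that constant on
$\{(y,t)\mid d(x,y)+\abs t<r\}$.
\item[(S)] \emph{Propagation of singularities}
\cite[Theorems~8.3.1 and 26.1.1]{hormander}. If $(x,t)$ is in the singular
support of $p$, then there is a unit speed geodesic $\gamma$ with $\gamma(t)=x$
such that $(\gamma(s),s)$ is in the singular support of $p$ for all $s\in\R$.
\end{itemize}

Let $\Eo_\Om\colon H^1(D)\to H^1(\R^n)$ extend a function into $\Om$ by the
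harmonic function with the same trace on $\partial\Om$. This operator is
bounded, by the trace theorem and the well-posedness of the Dirichlet problem
\cite{mclean2000}. For $u\in H^1(\R^n)$ put
\[
 \Qo u\coloneqq\Eo_\Om(u|_D)\,,\qquad\Po u\coloneqq u-\Qo u\in H_0^1(\Om)\,.
\]
Harmonicity of $\Qo u$ in $\Om$ means that $\inner{\Qo u}{h}=0$ for all
$h\in H_0^1(\Om)$. Thus $\Po$ and $\Qo$ are complementary orthogonal
projections for $\inner\edot\edot$, and $\norm u_D\le\norm{\Qo u}\le\norm u$.

Below, $C$ denotes constants that depend only on $\Om$, $c$ and the times
involved.

\begin{lemma}\label{lem:smooth}
Let $t>T_0$.
\begin{enumerate}
\item\label{it:a} If $u\in L^2(\R^n)$ is locally constant on $D$, then $\Wo_tu$
is smooth near $\bar\Om$.
\item\label{it:b} All $u\in H^1(\R^n)$ satisfy
$\norm{\Wo_tu}_\Om\le C\,(\norm u_D+\norm u_{L^2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:a}: By (F), the wave with initial value $u$ is smooth near
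$D\times\{0\}$. If it were singular at $(x,t)$ with $x\in\bar\Om$, then (S)
would give a geodesic of length $t$ from a point of $\bar\Om$ to $x$. This
contradicts Condition~\ref{cond}.

\ref{it:b}: Extend functions in $L^2(\Om)$ by zero. The map
$v\mapsto(\Wo_tv)|_\Om$ is bounded on $L^2(\Om)$, and by \ref{it:a} it takes
values in $H^1(\Om)$. By the closed graph theorem it is bounded from $L^2(\Om)$
to $H^1(\Om)$. Splitting $u=\Po u+\Qo u$, we get
\[
 \norm{\Wo_tu}_\Om\le C\norm{\Po u}_{L^2}+\norm{\Qo u}
 \le C\bigl(\norm u_{L^2}+\norm{\Qo u}_{H^1(\R^n)}\bigr)\,.
\]
The claim follows because $\Eo_\Om$ is bounded.
\end{proof}

\begin{lemma}\label{lem:eigen}
If $u\in C_0^\infty(\R^n)$ satisfies $\Ao u=\mu u$ for some $\mu\in\R$, then
$u=0$.
\end{lemma}

\begin{proof}
For $\tau>0$, the function $v\coloneqq e^{\tau x_1}u$ satisfies
$2\tau\,\partial_1v=\Delta v+\tau^2v+\mu c^{-2}v$. Multiply by $\partial_1v$
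and integrate. The first two terms on the right integrate to zero, so
\[
 2\tau\,\norm{\partial_1v}_{L^2}^2
 =\mu\int_{\R^n}c^{-2}\,v\,\partial_1v\,\mathrm dx
 \le\abs\mu\,\norm{c^{-2}}_\infty\,R\,\norm{\partial_1v}_{L^2}^2\,.
\]
Here $R$ is the constant in Poincar\'e's inequality
$\norm v_{L^2}\le R\norm{\partial_1v}_{L^2}$, which depends only on $\supp u$.
For large $\tau$ we obtain $\partial_1v=0$, and hence $u=0$.
\end{proof}

\subsection{The stability result}

\begin{theorem}[Injectivity and stability]\label{thm:stability}
For every $T>T_0/2$ there is a constant $C_T\geq1$ such that
\begin{equation}\label{eq:stability}
 \forall f\in H_0^1(\Om)\colon\quad\norm f\le C_T\,\norm{\Wo_Tf}_D\,.
\end{equation}
In particular, $\Wo_{T,\Om}$ is injective.
\end{theorem}

\begin{proof}
Let $f\in H_0^1(\Om)$ and $g\coloneqq\Wo_Tf$. Then $\norm f_D=0$ and
$\norm g_{L^2}\le C\norm f_{L^2}$. Since $2T>T_0$, we can apply
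Lemma~\ref{lem:smooth}\ref{it:b} to the terms with $\Wo_{2T}$ and $\Wo_{3T}$ in
\eqref{eq:key}. The two identities give, respectively,
\[
 \norm g_\Om\le C\,(\norm g_D+\norm f_{L^2})\,,\qquad
 \norm f=\norm f_\Om\le2\norm g+C\norm f_{L^2}\,.
\]
Therefore
\begin{equation}\label{eq:apriori}
 \norm f\le C\,\bigl(\norm{\Wo_Tf}_D+\norm f_{L^2}\bigr)\,.
\end{equation}

Next we show that $N\coloneqq\{f\in H_0^1(\Om)\mid\norm{\Wo_Tf}_D=0\}$ is
trivial. By \eqref{eq:apriori} and Rellich's theorem, $N$ has finite dimension.
For $f\in N$, both $f$ and $g$ are locally constant on $D$, and both have
compact support by (F). Lemma~\ref{lem:smooth}\ref{it:a} and the first identity
in \eqref{eq:key} show that $g$ is smooth near $\bar\Om$. So
$g\in C_0^\infty(\R^n)$, and $\Wo_Tg$ is smooth. The second identity now shows
in the same way that $f\in C_0^\infty(\R^n)$. Consequently
$\Ao f\in H_0^1(\Om)$, and $\Wo_T\Ao f=\Ao g$ vanishes on $D$. Thus $\Ao$ maps
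$N$ into itself. If $N$ were nontrivial, the symmetric operator $\Ao$ would
have an eigenvector in $N$, contrary to Lemma~\ref{lem:eigen}.

If \eqref{eq:stability} failed, there would be $f_k\in H_0^1(\Om)$ with
$\norm{f_k}=1$ and $\norm{\Wo_Tf_k}_D\to0$. A subsequence converges in $L^2$.
By \eqref{eq:apriori}, applied to differences, it also converges in
$H_0^1(\Om)$. The limit is a unit vector in $N$, which is impossible.
\end{proof}

\section{Iterative time-reversal}\label{sec:algorithm}

The modified time-reversal operator
$\Wo_{T,\Om}^\sharp\colon H^1(D)\to H_0^1(\Om)$ of \cite{nguyen2022} acts on
data $g$ in three steps. It extends $g$ to $\Eo_\Om g$, solves the wave
equation backwards from $q(\edot,T)=\Eo_\Om g$ and $\partial_tq(\edot,T)=0$,
and projects $q(\edot,0)$ onto $H_0^1(\Om)$. Since
$q(\edot,t)=\Wo_{T-t}\Eo_\Om g$, we have
\begin{equation}\label{eq:sharp}
 \Wo_{T,\Om}^\sharp=\Po\Wo_T\Eo_\Om\,,\qquad
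 \Wo_{T,\Om}^\sharp\Wo_{T,\Om}=\Po\Wo_T\Qo\Wo_T\quad\text{on }H_0^1(\Om)\,.
\end{equation}

\subsection{Contraction property}

The next theorem contains both parts of \cite[Theorem~3.1]{nguyen2022}.

\begin{theorem}[Contraction property]\label{thm:main}
Let $T>T_0/2$ and $\la\in(0,2]$. The error operator
$\Ko_\la\coloneqq\Io-\la\,\Wo_{T,\Om}^\sharp\Wo_{T,\Om}$ is self-adjoint on
$H_0^1(\Om)$, and
\[
 \norm{\Ko_\la}\le\max\Bigl\{1-\la\,C_T^{-2},\ \sqrt{1-C_{2T}^{-2}}\,\Bigr\}<1\,.
\]
\end{theorem}

\begin{proof}
For $f,h\in H_0^1(\Om)$, formula \eqref{eq:sharp} and the symmetry of $\Po$,
$\Qo$ and $\Wo_T$ give
\begin{equation}\label{eq:form}
 \inner{\Ko_\la f}{h}=\inner fh-\la\,\inner{\Qo\Wo_Tf}{\Qo\Wo_Th}\,.
\end{equation}
Hence $\Ko_\la$ is self-adjoint, and it suffices to bound
$\inner{\Ko_\la f}{f}$ from both sides for $\norm f=1$.
Theorem~\ref{thm:stability} gives
\[
 \inner{\Ko_\la f}{f}\le1-\la\,\norm{\Wo_Tf}_D^2\le1-\la\,C_T^{-2}\,.
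\]
On the other hand, $\la\le2$ and $2\Wo_T^2=\Io+\Wo_{2T}$ give
\[
 \inner{\Ko_\la f}{f}\geq1-2\norm{\Wo_Tf}^2=-\inner{\Wo_{2T}f}{f}
 \geq-\norm{\Wo_{2T}f}_\Om\,.
\]
Finally,
$\norm{\Wo_{2T}f}_\Om^2\le1-\norm{\Wo_{2T}f}_D^2\le1-C_{2T}^{-2}$, by
\eqref{eq:cos} and Theorem~\ref{thm:stability} at time $2T$.
\end{proof}

\subsection{Neumann series solution}

Let $g=\Wo_{T,\Om}f$ with $f\in H_0^1(\Om)$. Then
$(\Io-\Ko_\la)f=\la\Wo_{T,\Om}^\sharp g$, and Theorem~\ref{thm:main} yields
\[
 f=\sum_{j=0}^\infty\Ko_\la^j\bigl(\la\,\Wo_{T,\Om}^\sharp g\bigr)
 \qquad\text{for every }\la\in(0,2]\,.
\]
The partial sums are the iterates $f_0=\la\Wo_{T,\Om}^\sharp g$ and
$f_{j+1}=f_j-\la\Wo_{T,\Om}^\sharp(\Wo_{T,\Om}f_j-g)$. They satisfy
$\norm{f-f_j}\le\norm{\Ko_\la}^{j+1}\norm f$.

\begin{remark}
Equip the data space with the norm $g\mapsto\norm{\Eo_\Om g}$. The computation
behind \eqref{eq:form} shows that $\Wo_{T,\Om}^\sharp$ is then the adjoint of
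$\Wo_{T,\Om}$, so iterative time-reversal is a Landweber iteration. Its
convergence is linear also for $\la=2$, a value used in the simulations of
\cite{nguyen2022}.
\end{remark}

\section{Discussion of the assumptions}\label{sec:assumptions}

\subsection{The non-trapping condition}

As worded, \cite[Condition~2.5]{nguyen2022} bounds the length of the
intersection of each geodesic with $\Om$ by $T_0$. The proofs there use it in
the sense of Condition~\ref{cond}: they need a geodesic starting in the domain
to be outside the support of $f$ at the times $\pm2T$. For convex domains,
which the uniqueness argument there requires \cite[Lemma~2.3]{nguyen2022}, the
two formulations agree.

\begin{proposition}
Let $\Om$ be convex, and suppose that every geodesic arc contained in $\Om$ has
length at most $T_0$. Then Condition~\ref{cond} holds with the same $T_0$.
\end{proposition}

\begin{proof}
The function $c-1$ vanishes to infinite order on $\bar D$, so straight segments
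in $\bar D$ are geodesics. Let $\gamma\colon\R\to\R^n$ be a unit speed geodesic.

Suppose first that $\gamma$ meets $\Om$, and let $(a,b)$ be a component of
$\gamma^{-1}(\Om)$. Then $b-a\le T_0$. The tangent line at $\gamma(b)$ meets
$\Om$, since otherwise it would be a geodesic and coincide with $\gamma$. By
convexity, one of the two open rays from $\gamma(b)$ along this line lies in
$D$, and is thus part of $\gamma$. It cannot be the backward ray, so
$\gamma(t)\in D$ for $t>b$. Likewise $\gamma(t)\in D$ for $t<a$.

Suppose now that $\gamma$ misses $\Om$, so that it is a straight line, and that
$\gamma([0,L])\subseteq\bar\Om$. Fix $z\in\Om$. By convexity, the segment
$\ell_\eps(t)\coloneqq(1-\eps)\gamma(t)+\eps z$, $0\le t\le L$, has distance at
least a fixed positive multiple of $\eps$ from $D$. The geodesic $\gamma_\eps$
with the initial position and velocity of $\ell_\eps$ is $O(\eps)$-close to
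$\gamma$ in $C^1([0,L])$. The Christoffel symbols vanish to infinite order on
$\gamma$, so $\gamma_\eps''=O(\eps^2)$ and $\gamma_\eps-\ell_\eps=O(\eps^2)$.
For small $\eps$, therefore, $\gamma_\eps([0,L])$ lies in $\Om$. Its length
tends to $L$, whence $L\le T_0$.
\end{proof}

Without convexity, a bound on the length of the intersection is not enough.

\begin{example}
Let $n=2$, $c\equiv1$ and
$\Om=\{x\mid\abs{x_1}<2,\ \abs{x_2-\sin\pi x_1}<\eps\}$. A line meets the graph
of $\sin\pi x_1$ over $[-2,2]$ in finitely many points. By compactness, for
small $\eps$ every line meets $\Om$ in total length at most $1$. The literal
wording thus allows $T_0=T=1$.

The points $0$ and $\pm e_1$ lie in $\Om$. Choose $0\neq\phi\in C_0^\infty(\Om)$
such that $\phi(\edot\pm e_1)$ are also supported in $\Om$, and put
$f_k(x)\coloneqq\phi(x)\cos kx_1$. Then $\norm{f_k}\to\infty$. The function
$v_k(x,t)\coloneqq(f_k(x+te_1)+f_k(x-te_1))/2$ has Cauchy data $(f_k,0)$, and
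$(\partial_t^2-\Delta)v_k=-\partial_2^2v_k$ is bounded in $L^2(\R^2)$ uniformly
in $k$ and $t$. By the energy estimate, $\norm{\Wo_1f_k-v_k(\edot,1)}$ is
bounded. Since $v_k(\edot,1)\in H_0^1(\Om)$, also $\norm{\Qo\Wo_1f_k}$ is
bounded. So \eqref{eq:stability} fails, and \eqref{eq:form} gives
$\norm{\Ko_\la}\geq1$ for every $\la$.
\end{example}

\subsection{Uniqueness without the non-trapping condition}

We now drop Condition~\ref{cond}. Here, and only here, we use Tataru's theorem
\cite{tataru1995}, in the global form found in \cite{stefanov2009}.
\begin{itemize}
\item[(T)] If $p\in H^1_{\rm loc}(\R^{n+1})$ solves
$\partial_t^2p=c^2\Delta p$ and vanishes near $\{x\}\times[-s,s]$, then $p$
vanishes on $\{(y,t)\mid d(x,y)+\abs t<s\}$.
\end{itemize}
The idea of combining unique continuation with (F) and evenness in time comes
from standard PAT \cite{finch2004,stefanov2009}. Let $U$ be the union of the
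unbounded components of $D$, and put $T_1\coloneqq\max_{y\in\bar\Om}d(y,U)$.
Note that $U=D$ for convex $\Om$.

\begin{theorem}[Time needed for uniqueness]\label{thm:sharp}
Let $T>0$ and $f\in H_0^1(\Om)$. If $\Wo_{T,\Om}f=0$, then $d(y,U)\geq T$ for
all $y\in\supp f$. The converse holds if $U=D$. Hence $\Wo_{T,\Om}$ is
injective for $T>T_1$, and if $U=D$ it is not injective for $T<T_1$.
\end{theorem}

\begin{proof}
The converse follows from (F). So let $f\neq0$, suppose that $g\coloneqq\Wo_Tf$
vanishes on $D$, and let $p$ solve \eqref{eq:wave}. For $x\in U$ put
\[
 r(x)\coloneqq d(x,\supp f)\,,\qquad\delta(x)\coloneqq d(x,\R^n\setminus U)\,,
\]
so that $0<\delta\le r$. We have to show that the open set
$V\coloneqq\{x\in U\mid r(x)>T\}$ is all of $U$.

By (F), $p(x,t)=0$ for $\abs t<r(x)$, and $\Wo_tg(x)=0$ for $\abs t<\delta(x)$.
By \eqref{eq:cos},
\[
 p(x,t+T)=2\,\Wo_tg(x)-p(x,t-T)\,.
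\]
For $x\in V$ and $0\le t<\delta(x)$ we have $\abs{t-T}<r(x)$, so both terms on
the right vanish near $(x,t)$. As $p$ is even in time, it vanishes on the open
set $\{(x,t)\mid x\in V,\ \abs t<T+\delta(x)\}$. Now (T) gives
$r\geq T+\delta$ on $V$. Thus $V=\{x\in U\mid r(x)\geq T+\delta(x)\}$ is also
closed in $U$. It meets every component of $U$, because $r(x)\to\infty$ as
$\abs x\to\infty$. Hence $V=U$.
\end{proof}

Let $\diam(\Om)$ be the largest distance between two points of $\bar\Om$.
Theorem~\ref{thm:sharp} yields \cite[Theorem~2.4]{nguyen2022} whenever
$T_1\le\diam(\Om)/2$, for instance when $c\equiv1$. If $U=D$ and
$T_1>\diam(\Om)/2$, then that statement is false. This can happen even in a
ball.

\begin{example}
Let $\Om$ be the unit ball in $\R^n$, $n\geq2$. Take a smooth function
$\chi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on
$[1,\infty)$, and set
\[
 1/c(x)=\rho(\abs x)\,,\qquad\rho(s)\coloneqq1+\chi(s)\,(s^2+\eps^2)^{-1/2}\,.
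\]
Then $L\coloneqq d(0,D)=\int_0^1\rho(s)\,\mathrm ds$ tends to infinity as
$\eps\to0$. Any two points of $\bar\Om$ are joined by a radial segment of
length at most $L$, followed by an arc on a sphere $\abs x=s$ of length at most
$\pi s\rho(s)\le2\pi$. Thus $\diam(\Om)\le L+2\pi<2L$ for small $\eps$. If
$\diam(\Om)/2<T<L$, then (F) shows that $\Wo_{T,\Om}f=0$ for every $f$
supported sufficiently close to the origin.
\end{example}

\section{Conclusion}

For $T>T_0/2$, injectivity and stability of the exterior single time wave
transform follow from the two identities \eqref{eq:key}, the propagation of
singularities, and the absence of compactly supported eigenfunctions. The error
operator of time-reversal is self-adjoint. Stability at time $T$ bounds its
spectrum from above and stability at time $2T$ bounds it from below, which
makes it a contraction for all $\la\in(0,2]$. Unique continuation for the wave
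equation is used only for uniqueness at shorter times or in trapping media.
There the relevant quantity is the largest distance to the exterior.

\end{document}
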